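\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[defin]{Question}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Col}{Col}
\newcommand\cee{\mathfrak{c}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\PP{\mathbb{P}}
\newcommand\calA{\mathcal{A}}
\newcommand\calF{\mathcal{F}}
\newcommand\calU{\mathcal{U}}
\newcommand\plim[1]{#1\text{-}\!\lim}

\begin{document}

\title[Countably compact groups above $2^{\cee}$]
{Van Douwen's question on countably compact groups of cardinality greater than $2^{\cee}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

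\subjclass[2020]{Primary 54H11, 22A05; Secondary 54A25, 54A35, 03E35, 03E55}
\keywords{Topological group, countable compactness, homogeneous space, free Abelian group, Singular Cardinal Hypothesis}

\begin{abstract}
We prove that the statement ``every countably compact group $G$ with $|G|>2^\cee$ satisfies $|G|^\omega=|G|$'' is independent of ZFC, relative to large cardinals. It follows from the Singular Cardinal Hypothesis, even for homogeneous spaces, by way of an inequality that holds in ZFC. On the other hand, from a supercompact cardinal we obtain a model with a cardinal $\kappa>2^\cee$ of countable cofinality for which the free Abelian group of rank $\kappa$ carries a group topology with countably compact finite powers and no nontrivial convergent sequences. This settles, above $2^\cee$, a 1980 question of E.~van Douwen.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

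The cardinality of an infinite compact group $G$ is a power of $2$, so $|G|^\omega=|G|$. In 1980 van Douwen \cite{vD} proved that under GCH the same equality holds for all infinite pseudocompact homogeneous spaces. Some hypothesis is needed. If $\lambda^\omega\le\kappa\le2^\lambda$, then $2^\lambda$ has a subgroup of size $\kappa$ that contains the $\Sigma$-product, and such a subgroup is pseudocompact. Countable compactness does not pass to larger subgroups in this way. Van Douwen asked whether ZFC proves $|X|^\omega=|X|$, or at least $\cf|X|>\omega$, when $X$ is an infinite countably compact group or homogeneous space.

Tomita \cite{To03} showed that consistently there is a countably compact group of size $\aleph_\omega$. Castro-Pereira and Tomita \cite{CT} obtained a free Abelian example, and Bellini and Tomita \cite{BT} obtained divisible ones with all powers countably compact. These groups embed in $\T^\cee$, and they are produced by forcing $2^\cee$ above the desired cardinality. The consistent classification of Dikranjan and Shakhmatov \cite{DS} also stops at $2^\cee$.

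Above $2^\cee$, Bellini, Hart, Rodrigues and Tomita \cite{BHRT} used $\cee$ incomparable selective ultrafilters to make the free Abelian group of rank $\kappa$ countably compact whenever $\kappa^\omega=\kappa$. For $\kappa=\cee$ this has since been done in ZFC by Trianon Fraga and Rodrigues \cite{TR}. The converse is obtained in \cite{BHRT} under GCH, from van Douwen's theorem. As far as we know, the literature contains no counterexample to van Douwen's question above $2^\cee$, and no restriction on the size of a countably compact group beyond those that follow from pseudocompactness.

We provide both. Let $\cov(\kappa)$ be the least size of a family $\calA\subseteq[\kappa]^{\le\cee}$ such that every member of $[\kappa]^{\le\cee}$ is covered by countably many members of $\calA$. This is Shelah's covering number $\cov(\kappa,\cee^+,\cee^+,\omega_1)$, see \cite{Sh}.

\begin{teo}\label{bound}
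Every infinite countably compact homogeneous regular space $X$ satisfies
\[
|X|^\omega\le2^\cee\cdot\cov(|X|).
\]
\end{teo}

\begin{cor}\label{sch}
Let $X$ be a countably compact homogeneous regular space with $|X|\ge2^\cee$. If $|X|<(2^\cee)^{+\omega_1}$, or if the Singular Cardinal Hypothesis \textup{(SCH)} holds, then $|X|^\omega=|X|$.
\end{cor}

For instance, ZFC proves that no countably compact group has size $(2^\cee)^{+\omega}$. Together with the main theorem of \cite{BHRT}, the corollary also gives a classification without GCH. If SCH holds and there are $\cee$ incomparable selective ultrafilters, then the free Abelian group of rank $\kappa\ge2^\cee$ has a countably compact group topology exactly when $\kappa^\omega=\kappa$.

Our main result is that SCH cannot be dropped.

\begin{teo}\label{main}
If the existence of a supercompact cardinal is consistent, then so is the following. $\mathrm{CH}$ holds, and there is a cardinal $\kappa>2^\cee$ of countable cofinality such that the free Abelian group of rank $\kappa$ has a Hausdorff group topology with countably compact finite powers and no nontrivial convergent sequences.
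\end{teo}

So van Douwen's question for groups of size greater than $2^\cee$ is independent of ZFC. Some large cardinal assumption is necessary in Theorem~\ref{main}: by Corollary~\ref{sch} any counterexample above $2^\cee$ refutes SCH, and hence yields an inner model with a measurable cardinal \cite{DJ}.

\subsection{Basic results, notation and terminology}

Spaces are regular and Hausdorff. A space is \emph{homogeneous} if its homeomorphisms act transitively on it. If $p$ is a free ultrafilter on $\omega$ and $s$ is a sequence, then $x=\plim{p}s$ means that $s^{-1}[U]\in p$ for each neighborhood $U$ of $x$. Countable compactness amounts to saying that every sequence has a $p$-limit for some free $p$. Countably compact regular spaces are Baire.

SCH says that $\nu^{\cf\nu}=\nu^+$ whenever $2^{\cf\nu}<\nu$. It implies, for infinite $\mu$ and $\nu>2^\mu$, that $\nu^\mu=\nu$ if $\cf\nu>\mu$ and $\nu^\mu=\nu^+$ otherwise \cite[Theorem 5.22]{Je}. We use \cite{Je} for standard facts on forcing.

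The free Abelian group on a set $S$ is $\Z^{(S)}$, with basis $\{\chi_x:x\in S\}$. If $C\subseteq S$, we regard $\Z^{(C)}$ as a subgroup of $\Z^{(S)}$, and $a^C$ denotes the projection of $a\in\Z^{(S)}$ to this subgroup. For a sequence $f$ in $\Z^{(S)}$ we define $f^C$ termwise and put $\supp f=\bigcup_n\supp f(n)$. Elements of $\Z^{(S)}$ are identified with constant sequences, and with their classes in reduced powers.

We write $\T=\mathbb R/\Z$, and $\|\cdot\|$ for the distance to $0$ in $\T$. Homomorphisms $\phi:\Z^{(S)}\to\T$ are identified with points of the compact group $\T^S$, so $\phi(x)$ stands for $\phi(\chi_x)$. For fixed $\phi$ and $p$, the map $z\mapsto\plim{p}\phi\circ z$ is a well-defined homomorphism on the ultrapower $(\Z^{(S)})^\omega/p$.

\section{Homogeneous spaces}

In this section we prove Theorem~\ref{bound}. Fix an infinite countably compact homogeneous space $X$. We shall refine the topology of a small subspace of $X$ while keeping a prescribed list of ultrafilter limits. Topologies defined from such lists are a standard tool for building examples, as in \cite{HMRS}. Here the point is that there are only $2^\cee$ lists.

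\begin{defin}
A \emph{diagram} is a pair $(H,R)$ of sets of size at most $\cee$, where $R$ consists of triples $(s,p,x)$ with $s\in H^\omega$, $p$ a free ultrafilter on $\omega$ and $x\in H$. A \emph{realization} of $(H,R)$ is a map $h:H\to X$ such that $h(x)=\plim{p}h\circ s$ for all $(s,p,x)\in R$. The \emph{diagram topology} is the coarsest topology on $H$ that makes all realizations continuous.

For $A\subseteq X$ let $A^*$ be the union of all sets $h[\overline D]$, where $h$ is a realization of some diagram $(H,R)$, the set $D\subseteq H$ satisfies $h[D]\subseteq A$, and the closure is taken in the diagram topology.
\end{defin}

\begin{lem}\label{star}
If $|A|\le\cee$, then $|A^*|\le2^\cee$.
\end{lem}

\begin{proof}
It suffices to consider diagrams with $H\subseteq\cee$. There are at most $(2^\cee)^\cee=2^\cee$ possibilities for $(H,R,D,h|_D)$. Since $h$ is continuous and $X$ is Hausdorff, these data determine $h$ on $\overline D$.
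\end{proof}

The next proof begins by counting almost disjoint sets against their accumulation points, as is done for locally countable spaces in \cite{JNW}.

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $\kappa=|X|$ and $\rho=2^\cee\cdot\cov(\kappa)$, and let $\calA\subseteq[X]^{\le\cee}$ witness the value of $\cov(\kappa)$. As $\calA$ covers $X$, we have $\kappa\le\rho$. Suppose that $\kappa^\omega>\rho$.

The branches of the tree $\kappa^{<\omega}$ give $\kappa^\omega$ countably infinite subsets of $X$ with pairwise finite intersections. Each has an accumulation point, so some point is an accumulation point of more than $\rho$ of them. By homogeneity, for \emph{every} $x\in X$ there is an almost disjoint family of more than $\rho$ countably infinite sets that accumulate at $x$.

By Lemma~\ref{star}, at most $\rho$ countably infinite sets are contained in some $A^*$ with $A\in\calA$. Each of them lies in at most one member of an almost disjoint family. Hence for every $x$ we can choose an injective sequence $s_x$ and a free ultrafilter $p_x$ such that
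\begin{equation}\label{avoid}
x=\plim{p_x}s_x,\quad\text{and}\quad s_x^{-1}[A^*]\text{ is finite for all }A\in\calA .
\end{equation}
For each $s\in X^\omega$ choose also a free ultrafilter $q_s$ and a point $y_s=\plim{q_s}s$.

Close off to obtain a nonempty $H\subseteq X$ of size at most $\cee$ with $s_x\in H^\omega$ for all $x\in H$, and $y_s\in H$ for all $s\in H^\omega$. Put
\[
R=\{(s_x,p_x,x):x\in H\}\cup\{(s,q_s,y_s):s\in H^\omega\}
\]
and give $H$ the diagram topology. The inclusion $H\to X$ is a realization, so $H$ embeds in a power of $X$ and is regular and Hausdorff. All limits listed in $R$ hold in this topology. Therefore $H$ is countably compact, and so it is a Baire space.

Countably many members of $\calA$ cover $H$. Thus there are $A\in\calA$ and a nonempty open $U\subseteq H$ with $U\subseteq\overline{A\cap H}$. Using the inclusion as a realization we see that $U\subseteq A^*$. But if $x\in U$, then $U$ contains infinitely many terms of $s_x$. This contradicts \eqref{avoid}.
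\end{proof}

\begin{proof}[Proof of Corollary~\ref{sch}]
Let $\kappa=|X|$. We have $\cov(2^\cee)\le(2^\cee)^\cee=2^\cee$. If $\nu\ge\cee$, then subsets of $\nu^+$ of size at most $\cee$ are bounded, so $\cov(\nu^+)\le\nu^+\cdot\cov(\nu)$. Also $\cov(\sup_n\nu_n)\le\sum_n\cov(\nu_n)$. By induction $\cov(\kappa)\le\kappa$ if $\kappa<(2^\cee)^{+\omega_1}$, and then Theorem~\ref{bound} gives $\kappa^\omega=\kappa$.

Now assume SCH and suppose that $\kappa^\omega>\kappa$. Then $\kappa>2^\cee$ and $\cf\kappa=\omega$. Moreover $\nu^\cee\le2^\cee\cdot\nu^+<\kappa$ for all $\nu<\kappa$. So the bounded subsets of $\kappa$ of size at most $\cee$ witness $\cov(\kappa)\le\kappa$, which contradicts Theorem~\ref{bound}.
\end{proof}

\section{Selective ultrafilters}

We now turn to Theorem~\ref{main}. A free ultrafilter $p$ on $\omega$ is \emph{selective} if each function $\omega\to\omega$ is constant or injective on a member of $p$. Two selective ultrafilters are \emph{incomparable} if no permutation of $\omega$ carries one to the other. Under CH there are $2^\cee$ pairwise incomparable selective ultrafilters, and each of them has an isomorphic copy containing any given infinite subset of $\omega$.

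The following lemma is due to Tomita; see \cite[Lemma 2.6]{BHRT}.

\begin{lem}\label{intervals}
Suppose that $p_k$, for $k\in\omega$, are pairwise incomparable selective ultrafilters, and that $(a_{k,i}:i\in\omega)$ is the increasing enumeration of a member of $p_k$, with $a_{k,i}>i$. Then there are pairwise disjoint sets $I_k\subseteq\omega$ such that $\{a_{k,i}:i\in I_k\}\in p_k$ for each $k$, and the intervals $[i,a_{k,i}]$, for $k\in\omega$ and $i\in I_k$, are pairwise disjoint.
\end{lem}

We use it in this form.

\begin{lem}\label{diagonal}
Let $p_k$ be as above, and let $B^k_0\supseteq B^k_1\supseteq\cdots$ be members of $p_k$. Then there are natural numbers $0=n_0<n_1<\cdots$ and $k_1,k_2,\dots$ such that $n_s\in B^{k_s}_{n_{s-1}}$ for all $s\ge1$, and $\{n_s:s\ge1,\ k_s=k\}\in p_k$ for all $k$.
\end{lem}

\begin{proof}
By selectivity $p_k$ has a member whose increasing enumeration satisfies $i<a_{k,i}\in B^k_i$. Apply Lemma~\ref{intervals}, and list the numbers $a_{k,i}$ with $i\in I_k$ in increasing order as $n_s=a_{k_s,i_s}$, for $s\ge1$. Since the intervals are disjoint, $i_s\ge n_{s-1}$. Hence $n_s\in B^{k_s}_{i_s}\subseteq B^{k_s}_{n_{s-1}}$.
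\end{proof}

\section{Main ideas}

In \cite{BHRT} every member of a large independent family of sequences receives a generator of its own as a limit. When $\kappa^\omega>\kappa$ there are too few generators for this. Many sequences must share a limit, and every such coincidence is an equation that the continuous homomorphisms into $\T$ have to satisfy.

We shall name most generators by branches of a tree of height $\omega_1$ that has few nodes. Two sequences will be allowed to share a limit only if they have the same projection to a certain level of the tree. In a suitable model this makes any $\omega_1$ of the equations simultaneously solvable. A forcing whose conditions have size $\omega_1$ then assembles the partial solutions without enlarging $2^\cee$.

We start in a ground model $V$ with cardinals $\theta$, $\lambda$ and $\kappa$ such that
\begin{equation}\label{hyp}
\theta\text{ is Mahlo}\quad\text{and}\quad 2^\theta<\lambda=\lambda^{<\theta}\le\kappa\le\lambda^\theta .
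\end{equation}

\begin{lem}\label{model}
There are a generic extension $W$ of $V$, an increasing sequence $(M_\xi:\xi<\theta)$ of intermediate models and a club $E\subseteq\theta$ such that the following hold in $W$.
\begin{enumerate}
\item $\theta=\omega_1$, cardinals above $\theta$ are preserved, $\mathrm{CH}$ holds, and $2^{\omega_1}<\lambda=\lambda^\omega$.
\item Every $\omega$-sequence of elements of $V$ belongs to some $M_\xi$.
\item If $C\in V$ is countable, then so is $C^\omega\cap M_\xi$, for each $\xi<\omega_1$.
\item Every subset of $V$ of size at most $\omega_1$ is contained in a member of $V$ of size $\omega_1$.
\item If $\xi<\delta\in E$, then $\delta$ has uncountable cofinality in $M_\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be generic for the L\'evy collapse $\Col(\omega,{<}\theta)$, and put $M_\xi=V[g\cap\Col(\omega,{<}\xi)]$. The collapse is $\theta$-cc, so the set of $\delta<\theta$ that are inaccessible in $V$ is a stationary subset of $\omega_1$ in $V[g]$. Add a club $E$ inside this set by forcing with its closed bounded subsets, and let $W=V[g][E]$. This second forcing adds no $\omega$-sequences \cite{BHK}.

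Both forcings have size $\theta$, so they preserve the larger cardinals and the value of $2^\theta$, and (4) holds. Item (2) follows from the $\theta$-cc of the collapse. Item (3) holds because $\theta$ is inaccessible in $M_\xi$, and CH follows from (2) and (3). In $M_\xi$ we have $\lambda^\omega\le(\lambda^{<\theta})^V=\lambda$, so by (2) $\lambda^\omega=\lambda$ in $W$. Finally, if $\xi<\delta\in E$, then $\Col(\omega,{<}\xi)$ has size less than $\delta$ and preserves its regularity.
\end{proof}

From now on we work in $W$. Fix a set $Y\in V$ of $\kappa$ functions from $\theta$ to $\lambda$. Our group is
\[
G=\Z^{(\lambda\cup Y)}=\Z^{(\lambda)}\oplus\Z^{(Y)},
\]
which is free of rank $\kappa$. For $\xi<\omega_1$ let $\pi_\xi:\Z^{(Y)}\to\Z^{({}^\xi\lambda)}$ be the homomorphism with $\pi_\xi(\chi_x)=\chi_{x|\xi}$. If $C\subseteq Y$ is countable, then $\pi_\xi$ is injective on $\Z^{(C)}$ for all large enough $\xi$.

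By Lemma~\ref{model}(3) we can choose an infinite $A_\xi\subseteq\omega$ such that every subset of $\omega$ in $M_\xi$ almost contains $A_\xi$ or is almost disjoint from it. Write $f\equiv_\xi g$ if $f(n)=g(n)$ for all but finitely many $n\in A_\xi$. For $S\in V$ put
\[
\Gamma_\xi(S)=\bigl((\Z^{(S)})^\omega\cap M_\xi\bigr)/{\equiv_\xi}.
\]
This group contains $\Z^{(S)}$ as the subgroup of constants, and it is countable if $S$ is. If $C\subseteq S$ belongs to $V$, then $z\mapsto z^C$ projects $\Gamma_\xi(S)$ onto its subgroup $\Gamma_\xi(C)$.

Let $J=\omega_1\times\omega$. The \emph{level} of $j=(\xi,m)$ is $|j|=\xi$. Using CH, fix pairwise incomparable selective ultrafilters $p_j$, for $j\in J$, with $A_{|j|}\in p_j$. By the choice of $A_{|j|}$, two sequences in $M_{|j|}$ are equal modulo $p_j$ exactly when they are $\equiv_{|j|}$-equivalent. So we may regard $\Gamma_{|j|}(S)$ as a subgroup of $(\Z^{(S)})^\omega/p_j$.

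The next lemma uses an idea from \cite[Section 3]{BHRT}: there is a separate ultrafilter for each denominator~$m!$.

\begin{lem}\label{bases}
For $S\in\{\lambda,Y\}$ and $\xi<\omega_1$ there are sets $\calF_{(\xi,m)}(S)\subseteq(\Z^{(S)})^\omega\cap M_\xi$, for $m\in\omega$, such that:
\begin{enumerate}
\item no nontrivial integer combination of distinct members of $\calF_{(\xi,m)}(S)$ is $\equiv_\xi$-equivalent to a constant;
\item every $f\in(\Z^{(S)})^\omega\cap M_\xi$ is, for all large enough $m$, $\equiv_\xi$-equivalent to a constant plus an integer combination of members of $\calF_{(\xi,m)}(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
If a nonzero multiple of $f$ is eventually constant on $A_\xi$, then so is $f$. Hence $Q=\Gamma_\xi(S)/\Z^{(S)}$ is torsion-free. Let $F$ be the subgroup generated by a maximal independent subset of $Q$, and let $Q_m=\{q\in Q:m!\,q\in F\}$. These groups increase and their union is $Q$. Multiplication by $m!$ embeds $Q_m$ in the free group $F$, so $Q_m$ is free. Let $\calF_{(\xi,m)}(S)$ consist of one representative for each element of a basis of $Q_m$.
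\end{proof}

We have to assign limits to the pairs in the two sets
\[
P_0=\{(j,f):j\in J,\ f\in\calF_j(\lambda)\},\qquad P_1=\{(j,f):j\in J,\ f\in\calF_j(Y)\}.
\]
As $\lambda^\omega=\lambda$, we have $|P_0|\le\lambda$ and $\cf\lambda>\omega$. So we can fix an injection $\ell:P_0\to\lambda$ such that $\supp f\subseteq\ell(j,f)$ for all $(j,f)\in P_0$, and such that $\Lambda=\lambda\setminus\ell[P_0]$ has size $\lambda$.

The set $P_1$ may be larger than $G$. However, there are at most $\lambda$ triples $(j,\pi_{|j|}\circ f,\eta)$ with $(j,f)\in P_1$ and $\eta<\omega_2$. So we can fix a map $\gamma:P_1\times\omega_2\to\Lambda$ such that
\begin{equation}\label{share}
\gamma(j,f,\eta)=\gamma(j',f',\eta')\iff j=j',\ \ \eta=\eta'\ \text{ and }\ \pi_{|j|}\circ f=\pi_{|j|}\circ f'.
\end{equation}
Given a partial function $t$ from $P_1$ to $\omega_2$, we extend $\ell$ to a map $\ell_t$ on $P_0\cup\dom t$ by
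\[
\ell_t(j,f)=\gamma\bigl(j,f,t(j,f)\bigr)\qquad\text{for }(j,f)\in\dom t.
\]
The ordinal $\ell_t(j,f)$ always determines $j$. Moreover, for fixed $j$, finitely many pairs $(j,f)\in\dom t$ and integers $k_f$,
\begin{equation}\label{kernel}
\sum_fk_f\,\chi_{\ell_t(j,f)}=0\quad\text{implies}\quad\pi_{|j|}\circ\sum_fk_f\,f=0 .
\end{equation}
To see this, group the sequences $f$ by the value of $\ell_t(j,f)$. In each group the coefficients add up to $0$, and by \eqref{share} the sequences $\pi_{|j|}\circ f$ coincide.

\begin{lem}\label{enough}
Work in an extension of $W$ with no new $\omega$-sequences. Let $t:P_1\to\omega_2$, and suppose that $G$ has a Hausdorff group topology in which
\[
\plim{p_j}f=\chi_{\ell_t(j,f)}\qquad\text{for all }(j,f)\in P_0\cup P_1 .
\]
Then all finite powers of $G$ are countably compact, and $G$ has no nontrivial convergent sequences.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_k\in G^\omega$, and take $\xi$ such that they all belong to $M_\xi$. Apply Lemma~\ref{bases}(2) to the sequences $g_i^\lambda$ and $g_i^Y$. We obtain one $j$ of level $\xi$ such that each $g_i$ is, modulo $p_j$, a constant plus an integer combination of members of $\calF_j(\lambda)\cup\calF_j(Y)$. So each $g_i$ has a $p_j$-limit, and $G^k$ is countably compact.

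If there is a nontrivial convergent sequence, then there is an injective sequence $r$ that converges to $0$. Let $R=\supp r$, a countable set. Choose $\xi$ so large that $r\in M_\xi$, that $\pi_\xi$ is injective on $\Z^{(R\cap Y)}$, and that $R$ contains no ordinal $\ell_t(j,f)$ with $|j|=\xi$. For some $j$ of level $\xi$ we can write
\[
r^\lambda\equiv_\xi a_0+y_0,\qquad r^Y\equiv_\xi a_1+y_1,
\]
where $a_0$ and $a_1$ are integer combinations of members of $\calF_j(\lambda)$ and $\calF_j(Y)$ respectively, $y_0\in\Z^{(\lambda)}$ and $y_1\in\Z^{(Y)}$. Let $e_i=\plim{p_j}a_i$. Then $e_0\in\Z^{(\lambda\setminus\Lambda)}$, $e_1\in\Z^{(\Lambda\setminus R)}$ and
\[
e_0+e_1+y_0+y_1=0 .
\]
In particular $y_1=0$.

Suppose the combination $a_0$ is nontrivial, and let $\alpha$ be the largest value of $\ell(j,f)$ among the $f$ that occur in it. Then $\alpha\in\supp e_0$ and $\alpha\notin\supp e_1$. Also $\alpha\notin R\cup\supp a_0$, so $\alpha\notin\supp y_0$. This contradicts the displayed equation.

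So $a_0=0$ and $r^\lambda\equiv_\xi y_0$. Then $e_1=-y_0$ has support inside $R$, which forces $e_1=0$. By \eqref{kernel} we get $\pi_\xi\circ r^Y\equiv_\xi\pi_\xi\circ a_1=0$, and hence $r^Y\equiv_\xi0$. Thus $r\equiv_\xi y_0$, although $r$ is injective.
\end{proof}

\section{Constructing homomorphisms}

We need two lemmas that produce homomorphisms with prescribed limits. The first concerns countable groups and is a variant of \cite[Lemma 4.7]{BHRT}. It is proved in Section~\ref{technical}.

\begin{lem}\label{countable}
Let $C$ be a countable set, let $d\in\Z^{(C)}$ be nonzero, and let $p_k$, for $k\in\omega$, be pairwise incomparable selective ultrafilters. For each $k$ let $Z_k$ be a countable subgroup of $(\Z^{(C)})^\omega/p_k$ without nonzero constants, and let $\tau_k:Z_k\to\T$ be a homomorphism. Then there is $\phi\in\T^C$ such that $\phi(d)\ne0$ and $\plim{p_k}\phi\circ z=\tau_k(z)$ for all $k$ and all $z\in Z_k$.
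\end{lem}

The second concerns groups of size $\omega_1$. It is where the tree and the club $E$ do their work.

\begin{lem}\label{key}
Let $B\in V$ be a subset of $Y$ of size $\omega_1$, let $d\in\Z^{(B)}$ be nonzero, and let $\xi_0<\omega_1$. For each $j\in J$ let $Z_j$ be a subgroup of $\Gamma_{|j|}(B)$ without nonzero constants, and let $\tau_j:Z_j\to\T$ be a homomorphism. Suppose that
\[
\pi_{|j|}\circ z\equiv_{|j|}0\qquad\text{whenever }|j|\ge\xi_0\text{ and }z\in Z_j .
\]
Then there is $\phi\in\T^B$ such that $\phi(d)\ne0$ and $\plim{p_j}\phi\circ z=\tau_j(z)$ for all $j\in J$ and all $z\in Z_j$.
\end{lem}

We first derive the main theorem from these lemmas. Our forcing is modelled on those with countable conditions in \cite{KTW,To03,BT}, where new limits are placed on unused generators.

\begin{defin}
A condition in $\PP$ is a quadruple $(t,S,I,\Phi)$ such that:
\begin{enumerate}
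\item $t$ is a partial function from $P_1$ to $\omega_2$, $S\subseteq\Lambda\cup Y$ and $I\subseteq\omega_2$, and these three sets have size at most $\omega_1$;
\item $\Phi:I\times S\to\T$, and we write $\phi_i=\Phi(i,\cdot)$;
\item if $(j,f)\in\dom t$, then $\supp f\cup\{\ell_t(j,f)\}\subseteq S$, and $\plim{p_j}\phi_i\circ f=\phi_i(\ell_t(j,f))$ for all $i\in I$.
\end{enumerate}
Conditions are ordered by reverse inclusion in each coordinate.
\end{defin}

\begin{lem}\label{preserve}
The forcing $\PP$ adds no sequences of length $\omega_1$ and is $(2^{\omega_1})^+$-cc.
\end{lem}

\begin{proof}
The coordinatewise union of a chain of at most $\omega_1$ conditions is a condition. This proves the first assertion.

Suppose that $(2^{\omega_1})^+$ conditions are given. As $\omega_2^{\omega_1}=2^{\omega_1}$, we may assume that they have the same $I$. As $(2^{\omega_1})^{\omega_1}=2^{\omega_1}$, we may also assume that the sets $S$ form a $\Delta$-system, that the sets $\dom t$ do too, and that the functions $\phi_i$ and $t$ of different conditions agree on the respective roots. The union of any two of the remaining conditions is a condition.
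\end{proof}

\begin{lem}\label{dense}
The conditions $(t,S,I,\Phi)$ with any one of the following properties are dense.
\begin{enumerate}
\item $S$ contains a given countable subset of $\Lambda\cup Y$.
\item $\dom t$ contains a given $(j,f)\in P_1$.
\item Some $\phi_i$ extends $\psi$ and satisfies $\phi_i(d)\ne0$, for a given function $\psi$ from a countable subset of $\Lambda$ to $\T$ and a given nonzero $d\in\Z^{(Y)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a condition $(t,S,I,\Phi)$. For (1), extend $\Phi$ by zeros.

For (2), we may assume that $\supp f\subseteq S$ and $(j,f)\notin\dom t$. By \eqref{share} there is $\eta<\omega_2$ such that $\alpha=\gamma(j,f,\eta)$ is not in $S$. Put $t(j,f)=\eta$, add $\alpha$ to $S$, and let $\phi_i(\alpha)=\plim{p_j}\phi_i\circ f$ for $i\in I$.

For (3), we may assume that $\dom\psi\cup\supp d\subseteq S$. By \eqref{share} there is $\xi_0<\omega_1$ such that $\gamma(j,f,\eta)\notin\dom\psi$ whenever $|j|\ge\xi_0$. Let $\bar\psi\in\T^\Lambda$ extend $\psi$. By Lemma~\ref{model}(4) there is $B\in V$ of size $\omega_1$ with $S\cap Y\subseteq B\subseteq Y$.

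For $j\in J$ let $D_j$ be the subgroup of $\Gamma_{|j|}(B)$ generated by the classes $[f]$ with $(j,f)\in\dom t$. By Lemma~\ref{bases}(1) these classes form a basis of $D_j$, and $D_j$ has no nonzero constants. Define a homomorphism $e_j:D_j\to\Z^{(\Lambda)}$ by $e_j([f])=\chi_{\ell_t(j,f)}$, and put
\[
(Z_j,\tau_j)=
\begin{cases}
(D_j,\ \bar\psi\circ e_j)&\text{if }|j|<\xi_0,\\
(\ker e_j,\ 0)&\text{if }|j|\ge\xi_0 .
\end{cases}
\]
By \eqref{kernel} the hypothesis of Lemma~\ref{key} holds. Let $\phi\in\T^B$ be as in its conclusion.

Take $i\in\omega_2\setminus I$ and define $\phi_i$ on $S$ as follows. On $S\cap Y$ it agrees with $\phi$. At $\alpha=\ell_t(j,f)$, where $(j,f)\in\dom t$, its value is $\plim{p_j}\phi\circ f$. At the other points of $S\cap\Lambda$ it agrees with $\bar\psi$.

The second clause does not depend on the choice of $f$. Indeed, if $|j|<\xi_0$ then the limit equals $\bar\psi(\alpha)$. If $|j|\ge\xi_0$ and $\ell_t(j,f)=\ell_t(j,f')$, then $[f]-[f']\in Z_j$, so the two limits coincide. This also shows, by the choice of $\xi_0$, that $\phi_i$ extends $\psi$. Adding $i$ and $\phi_i$ to the condition gives the required extension.
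\end{proof}

\begin{teo}\label{general}
Assume \eqref{hyp}. Then there is a generic extension in which $\mathrm{CH}$ holds, $\kappa$ is a cardinal greater than $2^\cee$, and the free Abelian group of rank $\kappa$ has a Hausdorff group topology with countably compact finite powers and no nontrivial convergent sequences.
\end{teo}

\begin{proof}
Force with $\PP$ over $W$. By Lemmas \ref{model}(1) and~\ref{preserve}, in the extension CH holds, $\lambda$ and $\kappa$ are cardinals, and $2^\cee<\lambda\le\kappa$. There are no new $\omega$-sequences, so each $p_j$ is still an ultrafilter.

By Lemma~\ref{dense} the generic filter yields a total function $t:P_1\to\omega_2$, a set $I\subseteq\omega_2$ and functions $\phi_i:\Lambda\cup Y\to\T$, for $i\in I$, such that
\begin{equation}\label{limits}
\plim{p_j}\phi_i\circ f=\phi_i(\ell_t(j,f))
\end{equation}
for all $(j,f)\in P_1$. Extend each $\phi_i$ to $\lambda\setminus\Lambda$ by recursion, taking \eqref{limits} for $(j,f)\in P_0$ as the definition. This is possible because $\ell$ is injective and $\supp f\subseteq\ell(j,f)$. Give $G$ the coarsest topology in which all the homomorphisms $\phi_i$ are continuous. It is a group topology with the limits required in Lemma~\ref{enough}, so it only remains to show that it is Hausdorff.

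Let $d\in G$ be nonzero. Take a countable $D\subseteq\lambda$ that contains $\supp d^\lambda$, and that contains $\supp f$ whenever $(j,f)\in P_0$ and $\ell(j,f)\in D$. In $W$ we choose $\psi\in\T^D$ such that
\begin{equation}\label{onD}
\plim{p_j}\psi\circ f=\psi(\ell(j,f))\qquad\text{whenever }(j,f)\in P_0\text{ and }\ell(j,f)\in D .
\end{equation}
If $d^Y\ne0$, we take $\psi=0$. If $d^Y=0$, let $Z_j$ be generated by the classes of the sequences $f-\chi_{\ell(j,f)}$ with $\ell(j,f)\in D$. These groups are countable, only countably many are nontrivial, and by Lemma~\ref{bases}(1) they have no nonzero constants. So Lemma~\ref{countable}, with $\tau_j=0$, gives $\psi$ satisfying \eqref{onD} and $\psi(d)\ne0$.

By Lemma~\ref{dense}(3) some $\phi_i$ agrees with $\psi$ on $D\cap\Lambda$ and, in case $d^Y\ne0$, satisfies $\phi_i(d^Y)\ne0$. Comparing \eqref{limits} with \eqref{onD}, we see by induction that $\phi_i$ and $\psi$ agree on all of $D$. In either case $\phi_i(d)=\psi(d^\lambda)+\phi_i(d^Y)\ne0$.
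\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Laver's theorem \cite{La} we may start with a supercompact cardinal $\lambda$ that stays supercompact after any ${<}\lambda$-directed closed forcing. Adding Cohen subsets of $\lambda$ we arrange that $2^\lambda>\lambda^{+\omega}$. Fix a Mahlo cardinal $\theta<\lambda$. Being supercompact, $\lambda$ carries a sequence of $\theta$ normal measures that increases in the Mitchell order. Magidor's forcing for this sequence, taken above $\theta$, preserves all cardinals, adds no subsets of $\theta$, and makes $\lambda$ a strong limit cardinal of cofinality $\theta$; see \cite{Ma} or \cite[Section 5]{Gi}.

In the resulting model $\theta$ is Mahlo, $2^\theta<\lambda=\lambda^{<\theta}$ and $\lambda^\theta=2^\lambda>\lambda^{+\omega}$. So \eqref{hyp} holds for $\kappa=\lambda^{+\omega}$, which has countable cofinality, and Theorem~\ref{general} applies.
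\end{proof}

We now prove Lemma~\ref{key}. The homomorphism is extended along a continuous chain of countable subgroups, as in the theory of almost free groups \cite{EM}.

\begin{proof}[Proof of Lemma~\ref{key}]
Fix in $V$ an injective enumeration $B=\{b_\alpha:\alpha<\theta\}$, and let $B_\delta=\{b_\alpha:\alpha<\delta\}$. Say that $z\in Z_j$ is \emph{constant off $B_\delta$} if $z-z^{B_\delta}$ is a constant. For $j\in J$ and $\beta<\omega_1$ put
\[
N(j,\beta)=\{z-z^{B_\beta}:z\in Z_j\text{ is constant off }B_\beta\}\subseteq\Z^{(B)}.
\]
Two such elements $z$ with the same projection $z^{B_\beta}$ differ by a constant in $Z_j$, so they are equal. Since $\Gamma_{|j|}(B_\beta)$ is countable, $N(j,\beta)$ is countable. Hence there is a club $E'\subseteq E$ such that each $\delta\in E'$ satisfies:
\begin{enumerate}
\item[(a)] $\delta>\xi_0$ and $\supp d\subseteq B_\delta$;
\item[(b)] $x|\delta\ne x'|\delta$ for distinct $x,x'\in B_\delta$;
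\item[(c)] $N(j,\beta)\subseteq\Z^{(B_\delta)}$ whenever $|j|<\delta$ and $\beta<\delta$.
\end{enumerate}

\smallskip\noindent\emph{Claim.}
If $\delta\in E'$ and a nonzero $z\in Z_j$ is constant off $B_\delta$, then $|j|<\delta$ and $z\in\Gamma_{|j|}(B_\beta)$ for some $\beta<\delta$.

\smallskip
Let $\xi=|j|$ and let $y$ be the constant $z-z^{B_\delta}$. Suppose that $\xi\ge\delta$. Then $\pi_\xi\circ z\equiv_\xi0$ by (a), so $\pi_\xi\circ z^{B_\delta}\equiv_\xi-\pi_\xi(y)$. By (b), $\pi_\xi$ is injective on $\Z^{(B_\delta)}$. Therefore $z^{B_\delta}$ is constant, and so is $z$. This is impossible, and so $\xi<\delta$.

Let $f\in M_\xi$ represent $z$. The set $\{\alpha<\delta:b_\alpha\in\supp f\}$ belongs to $M_\xi$ and is countable there. By Lemma~\ref{model}(5) it is contained in some $\beta<\delta$. Thus $z^{B_\delta}=z^{B_\beta}$ and $y\in N(j,\beta)$. By (c) we have $\supp y\subseteq B_\delta$, while $\supp y$ is disjoint from $B_\delta$ by the definition of $y$. So $y=0$ and $z=z^{B_\beta}$. This proves the Claim.

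\smallskip
By recursion on $\delta\in E'$ we define $\phi$ on $B_\delta$ so that
\begin{equation}\label{stage}
\plim{p_j}\phi\circ z=\tau_j(z)\qquad\text{for all }j\in J\text{ and }z\in Z_j\cap\Gamma_{|j|}(B_\delta).
\end{equation}
The groups in \eqref{stage} are countable, and by the Claim they are trivial unless $|j|<\delta$. So for $\delta=\min E'$ we can use Lemma~\ref{countable}, which also gives $\phi(d)\ne0$. If $\delta$ is a limit point of $E'$, then by the Claim every instance of \eqref{stage} has been secured at an earlier stage.

Finally, let $\delta<\delta'$ be consecutive points of $E'$, and let $C=B_{\delta'}\setminus B_\delta$. For $|j|<\delta'$ define
\[
Z'_j=\{z^C:z\in Z_j\cap\Gamma_{|j|}(B_{\delta'})\},\qquad
\tau'_j(z^C)=\tau_j(z)-\plim{p_j}\phi\circ z^{B_\delta}.
\]
If such a $z^C$ is constant, then $z$ is constant off $B_\delta$, so $z\in\Gamma_{|j|}(B_\delta)$ by the Claim. In that case $z^C=0$, and the expression defining $\tau'_j(z^C)$ vanishes by \eqref{stage}. Hence $Z'_j$ has no nonzero constants, and $\tau'_j$ is a well-defined homomorphism. Apply Lemma~\ref{countable} to the pairs $(Z'_j,\tau'_j)$, with any nonzero element of $\Z^{(C)}$, and use the result to define $\phi$ on $C$. Since $z=z^{B_\delta}+z^C$ for $z\in\Gamma_{|j|}(B_{\delta'})$, we obtain \eqref{stage} for $\delta'$.

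Every $z\in Z_j$ has a representative with countable support, so it occurs in \eqref{stage} for some $\delta$.
\end{proof}

\section{Proof of Lemma \ref{countable}}\label{technical}

The corresponding step in \cite{BHRT} relies on stacks. We use Weyl's method of equidistribution. Haar measure and trigonometric polynomials serve a similar purpose in \cite{TR}.

\begin{lem}\label{weyl}
Let $p$ be a free ultrafilter on $\omega$, let $Z$ be a subgroup of $(\Z^{(C)})^\omega/p$ without nonzero constants, and let $\tau:Z\to\T$ be a homomorphism. Let $F$ be a finite set of sequences whose classes lie in $Z$, let $\epsilon>0$, and let $U\subseteq\T^C$ be nonempty and open. Then
\[
\bigl\{n:\text{there is }\phi\in U\text{ with }\|\phi(f(n))-\tau([f])\|<\epsilon\text{ for all }f\in F\bigr\}\in p .
\]
\end{lem}

\begin{proof}
The classes of the members of $F$ generate a finitely generated torsion-free group. Let $[g_1],\dots,[g_r]$ be a basis of it, and write $[f]=\sum_im_{f,i}[g_i]$ for $f\in F$. The set
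\[
O=\Bigl\{w\in\T^r:\Bigl\|\sum_im_{f,i}w_i-\tau([f])\Bigr\|<\epsilon\text{ for all }f\in F\Bigr\}
\]
is open and contains the point $(\tau([g_1]),\dots,\tau([g_r]))$.

Let $\mu$ be the Haar probability measure on $\T^C$, and put $u(a)=\int_Ue^{2\pi i\phi(a)}\,d\mu(\phi)$ for $a\in\Z^{(C)}$. By Bessel's inequality $\sum_a|u(a)|^2\le1$. If $v\in\Z^r$ is nonzero, then the sequence $\sum_iv_ig_i$ is not constant modulo $p$. It therefore avoids any given finite set on a member of $p$, and so $\plim{p}_nu\bigl(\sum_iv_ig_i(n)\bigr)=0$. This shows that
\[
\plim{p}_n\int_Uh\bigl(\phi(g_1(n)),\dots,\phi(g_r(n))\bigr)\,d\mu(\phi)=\mu(U)\int_{\T^r}h
\]
for every trigonometric polynomial $h$ on $\T^r$. By uniform approximation the same holds for every continuous $h$.

Choose $h\ge0$ that is not identically zero and vanishes outside $O$. The right-hand side is then positive. So for all $n$ in some member of $p$ there is $\phi\in U$ with $(\phi(g_1(n)),\dots,\phi(g_r(n)))\in O$. It remains to shrink this member of $p$ so that $f(n)=\sum_im_{f,i}g_i(n)$ holds on it for all $f\in F$.
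\end{proof}

\begin{proof}[Proof of Lemma~\ref{countable}]
Write $Z_k=\{[f_{k,i}]:i\in\omega\}$, and consider the open sets
\[
R(k,m,n)=\bigl\{\phi\in\T^C:\|\phi(f_{k,i}(n))-\tau_k([f_{k,i}])\|<2^{-m}\text{ for all }i\le m\bigr\}.
\]
Whenever an open set $U$ meets $R(k,m,n)$, fix a nonempty open set $U[k,m,n]$ whose closure lies in $U\cap R(k,m,n)$.

Let $U_0=\{\phi:\phi(d)\ne0\}$. Define finite families $\calU_0\subseteq\calU_1\subseteq\cdots$ of nonempty open sets as follows. Put $\calU_0=\{U_0\}$, and obtain $\calU_n$ from $\calU_{n-1}$ by adding all sets $U[k,m,n]$ that are defined, for $U\in\calU_{n-1}$ and $k,m<n$. The sets
\[
B^k_m=\{n>k:\text{every }U\in\calU_m\text{ meets }R(k,m,n)\}
\]
decrease with $m$, and they belong to $p_k$ by Lemma~\ref{weyl}. Take $n_s$ and $k_s$ as in Lemma~\ref{diagonal}.

For $s\ge1$ let $U_s=U_{s-1}[k_s,n_{s-1},n_s]$. By induction this set is defined and belongs to $\calU_{n_s}$, because $U_{s-1}\in\calU_{n_{s-1}}$ and $n_s\in B^{k_s}_{n_{s-1}}$. By compactness there is $\phi\in\bigcap_sU_s$. Then $\phi(d)\ne0$, and $\phi\in R(k_s,n_{s-1},n_s)$ for every $s\ge1$. Hence $\phi(f_{k,i}(n))$ converges to $\tau_k([f_{k,i}])$ as $n$ runs through $\{n_s:s\ge1,\ k_s=k\}$, and this set belongs to $p_k$.
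\end{proof}

\section{Final comments}

Corollary~\ref{sch} separates the cardinalities of countably compact groups from those of pseudocompact groups. Add $\aleph_{\omega+1}$ Cohen subsets of $\omega_2$ to a model of GCH. In the extension SCH holds, $\cee=\omega_1$ and $2^\cee=\omega_2$. An infinite countably compact homogeneous space is Baire and has no isolated points, so it is uncountable. In this model every such space therefore satisfies $|X|^\omega=|X|$, whereas $2^{\omega_2}$ has a pseudocompact subgroup of size $\aleph_\omega$.

By the same corollary, a counterexample above $2^\cee$ has size at least $\aleph_{\omega_1}$. The first cardinal of countable cofinality that is not excluded is $\aleph_{\omega_1+\omega}$.

\begin{question}
Is it consistent that $2^\cee=\omega_2$ and there is a countably compact group of size $\aleph_{\omega_1+\omega}$?
\end{question}

The group of Theorem~\ref{main} embeds in $\T^{\omega_2}$. Its weight is thus $\cee^+$, which is the least possible for a space of size greater than $2^\cee$. It also follows that its size is at most $2^{2^\cee}$.

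\begin{question}
Is it consistent that some countably compact homogeneous space $X$ satisfies $|X|^\omega>|X|>2^{2^\cee}$?
\end{question}

The supercompact cardinal was used only to obtain \eqref{hyp} with $\cf\kappa=\omega$, and the only lower bound we have given is the strength of a failure of SCH.

\begin{question}
What is the exact consistency strength of the existence of a countably compact group $G$ with $|G|^\omega>|G|>2^\cee$?
\end{question}

\end{document}
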